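\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{esint}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mL}{\mathcal{L}^n}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathrm{D}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subseteq}
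\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\BPL}{\medskip\noindent\textbf{Proof of Lemma} }
\newcommand{\BPT}{\medskip\noindent\textbf{Proof of Theorem} }
\newcommand{\BPC}{\medskip\noindent\textbf{Proof of Corollary} }

\numberwithin{equation}{section}

\begin{document}

\title[Partial regularity of minimisers in $L^\infty$]{Partial Regularity, Uniqueness and Structure of vectorial and higher order minimisers in $L^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Calculus of Variations in $L^\infty$; partial regularity; $\infty$-Laplacian; $\infty$-Polylaplacian; absolute minimisers.}

\begin{abstract}
Let $\Om\sub\R^n$ be a bounded open set. We prove a partial regularity theorem for minimisers $u:\Om\to\R^N$ of the functional
\[
\E_\infty(u,\Om)\,:=\,\esssup_\Om\,\H(\D^ku),
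\]
for every order $k$ and every smooth coercive $\H$ with positive definite Hessian. The Euler--Lagrange system of this problem involves a measure $\mu$ as a multiplier. We show that near $\mu$-almost every point at which $\D^ku$ is elliptic, all minimisers are smooth, $\H(\D^ku)$ is constant and $\mu$ has a smooth positive density. For the Euclidean norm of the gradient of a map, ellipticity means that $\D u$ is injective; for the norm of the full Hessian of a function, it means that $\D^2u$ is definite. The condition cannot be dropped. We deduce analyticity on open sets for large boundary data, and uniqueness for elliptic minimisers of class $C^k$.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

For integers $n\geq2$ and $N,k\geq1$, let $\Om\sub\R^n$ be a bounded open set and let $\X$ be the space of symmetric $k$-tensors on $\R^n$ with values in $\R^N$, equipped with the Euclidean product ``$:$''. This paper is about the regularity of minimisers $u:\Om\to\R^N$ of the supremal functional
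\begin{equation}\label{1.1}
\E_\infty(u,\mO)\,:=\,\esssup_{\mO}\,\H(\D^ku),\qquad\mO\sub\Om\text{ open},
\end{equation}
where we assume throughout that
\begin{equation}\label{1.2}
\H\in C^\infty(\X),\qquad\H''>0\text{ everywhere},\qquad\H(A)\to\infty\text{ as }|A|\to\infty.
\end{equation}
The two model problems come from $\H(A)=|A|^2$. They are the minimisation of $\|\D u\|_{L^\infty}$ for maps and of $\|\D^2u\|_{L^\infty}$ for functions.

Let $W^{k,\infty}_0(\mO)$ consist of the maps in $W^{k,\infty}(\R^n;\R^N)$ which vanish on $\R^n\setminus\mO$ together with their derivatives of order less than $k$. Given $u_0\in W^{k,\infty}_{\mathrm{loc}}(\R^n;\R^N)$, we call the elements of $u_0+W^{k,\infty}_0(\Om)$ \emph{admissible}. By the direct method, $\E_\infty(\cdot,\Om)$ attains its infimum $e_\infty$ among them. An admissible $u$ is an \emph{absolute minimiser} if $\E_\infty(u,\mO)\leq\E_\infty(u+\phi,\mO)$ for all open $\mO\sub\Om$ and all $\phi\in W^{k,\infty}_0(\mO)$.

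Katzourakis and Moser \cite{KM1} discovered that second order problems are rigid when the supremand depends only on $x$ and $\Delta u$. Under suitable assumptions the minimiser is unique, the supremand has constant modulus along it, and it is regular away from the nodal set of a harmonic function, which acts as a Lagrange multiplier. They also pointed out that the full Hessian behaves differently. Indeed, a minimiser of \eqref{1.1} can be perturbed at will wherever $\H(\D^ku)$ stays away from $e_\infty$, so a regularity theory can only concern the part of $\Om$ which determines $e_\infty$. Our main goal is to show that on this part the structure found in \cite{KM1} is present for every $\H$, in all orders and dimensions, almost everywhere that $\D^ku$ satisfies the following algebraic condition.

\begin{definition}[Elliptic tensors]\label{def1}
For $A\in\X$ and $\xi\in\R^n$, define $p_A(\xi)\in\R^N$ by
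\[
p_A(\xi)\cdot a\,=\,\H'(A):(a\ot\xi^{\ot k}),\qquad a\in\R^N.
\]
We call $A$ \emph{elliptic} if $p_A(\xi)\neq0$ for all $\xi\neq0$, and \emph{characteristic} otherwise.
\end{definition}

Thus $\H'(A):\D^k\phi=p_A(\D)\cdot\phi$, and the elliptic tensors form an open set. In the model problems they are the injective matrices and the definite matrices, respectively. The role of the harmonic function of \cite{KM1} is taken by a measure. We write $\mL$ for the Lebesgue measure, and $\D^ku(x)$ always denotes the Lebesgue value of $\D^ku$ at $x$.

\begin{definition}[Multipliers and regular points]\label{def2}
Let $U\sub\R^n$ be open, $u\in W^{k,\infty}_{\mathrm{loc}}(U;\R^N)$ and $e>\min\H$. A Radon measure $\mu\geq0$ on $U$ is a \emph{multiplier} for $u$ at level $e$ if $\mu$-a.e.\ point is a Lebesgue point of $\D^ku$ and
\begin{equation}\label{EL}
\left\{
\begin{array}{rl}
\H(\D^ku)\,\leq\,e,&\ \mL\text{-a.e.\ in }U,\smallskip\\
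\H(\D^ku)\,=\,e,&\ \mu\text{-a.e.\ in }U,\smallskip\\
\Div^k\big(\H'(\D^ku)\,\mu\big)\,=\,0,&\ \text{in the sense of distributions}.
\end{array}
\right.
\end{equation}
Here $\Div^k$ is $(-1)^k$ times the formal adjoint of $\D^k$. A point is \emph{regular} if, on some neighbourhood of it, $u$ is $C^\infty$, $\D^ku$ is elliptic and $\mu=\rho\mL$ with $\rho$ positive and $C^\infty$. The regular points form an open set $\mR=\mR(u,\mu)$, on which $\H(\D^ku)\equiv e$.
\end{definition}

Our first main result is an $\e$-regularity theorem for the system \eqref{EL}.

\begin{theorem}[Criterion for regularity]\label{criterion}
For every elliptic $A\in\X$ there is $\e>0$, depending only on $A$ and $\H$, with the following property. If $\mu$ is a multiplier for $u$ on a ball $\mB_r(x)$, and if for some $m>0$
\begin{equation}\label{small}
\fint_{\mB_r(x)}|\D^ku-A|^2\,d\mL\,+\,\frac{|\mu-m\mL|(\mB_r(x))}{m\,\mL(\mB_r(x))}\,\leq\,\e,
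\end{equation}
then $\mB_{r/2}(x)\sub\mR$. If $\H$ is real-analytic, then so are $u$ and $\rho$ on $\mR$.
\end{theorem}

Note that \eqref{small} allows $\D^ku$ to be characteristic on part of the ball, and $\mu$ to be singular there. The theorem excludes both in the smaller ball.

To produce a multiplier we must rule out that $e_\infty$ is already forced at the boundary. We set $\Om_s:=\{x\in\Om:\dist(x,\p\Om)<s\}$ and
\[
e_\p\,:=\,\inf_{w\text{ admissible}}\ \lim_{s\to0}\E_\infty(w,\Om_s).
\]
Clearly $e_\p\leq e_\infty$. The strict inequality is the analogue of Strebel's frame condition for extremal quasiconformal maps \cite{Str}, and Lemma \ref{boundary} gives a simple way to verify it.

\begin{theorem}[Structure and partial regularity]\label{partial}
If $e_\p<e_\infty$, then there is a probability measure on $\Om$ which is a multiplier for a minimiser. Conversely, let $\mu$ be any finite non-zero multiplier on $\Om$ for an admissible map $u$. Then:
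\begin{enumerate}[label={\rm(\Roman*)}]
\item The map $u$ is a minimiser and the level is $e_\infty$. For every minimiser $v$, the measure $\mu$ is a multiplier and $\D^kv=\D^ku$ holds $\mu$-a.e. If $k=1$, then $v=u$ on $\supp\mu$.
\item For every compact $K\sub\Om$ there is $C$ such that, for all small $r>0$,
\begin{equation}\label{sobolev}
\int_K\fint_{\mB_r(x)}|\D^ku(y)-\D^ku(x)|^2\,dy\,d\mu(x)\,\leq\,Cr^2.
\end{equation}
\item For $\mu$-a.e.\ $x\in\Om$, either $\D^ku(x)$ is characteristic or $x\in\mR$. The set $\mR$ is the same for all minimisers, and they all have the same $k$-th derivative on it.
\end{enumerate}
\end{theorem}

In the model problems, the first alternative in (III) can be excluded on a set of positive measure by conditions which involve no smallness.

\begin{corollary}\label{large}
Let $\H(A)=|A|^2$ and let $\p\Om$ and $u_0$ be of class $C^k$.
\begin{enumerate}[label={\rm(\Roman*)}]
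\item Let $k=1$ and let $L$ be the Lipschitz constant of $u_0|_{\p\Om}$. If $e_\infty>(n-1)L^2$, then on a non-empty open set all minimisers coincide with one real-analytic immersion $u$, and $|\D u|^2=e_\infty$ there.
\item Let $k=2$ and $N=1$. If $\D^2u_0\geq0$ and $|\D^2u_0|^2-\lambda_{\min}(\D^2u_0)^2<e_\infty$ on $\overline\Om$, then on a non-empty open set all minimisers are real-analytic, with one and the same definite Hessian.
\end{enumerate}
\end{corollary}

On a convex domain we always have $e_\infty\geq L^2$. In the plane, (I) is therefore a dichotomy for \emph{all} $C^1$ data: either the least value of $\|\D u\|_{L^\infty}$ is the Lipschitz constant of the data, as in the scalar case, or every minimiser is analytic on an open set. By Jensen's inequality, (II) applies for instance if $I\leq\D^2u_0\leq\lambda I$ with $\lambda^2<n/(n-1)$.

Our last result gives conditions under which $\mR$ fills the domain. It is strongest if
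\begin{equation}\label{model}
k=1,\qquad\text{or}\qquad k=2\text{ and }N=1.
\end{equation}

\begin{theorem}[Stability and uniqueness]\label{uniqueness}
Let $\Om$ be connected with $C^k$ boundary.
\begin{enumerate}[label={\rm(\Roman*)}]
\item Let $A$ be elliptic and $\tau>0$. There is $\de>0$ such that, if $\|\D^ku_0-A\|_{L^\infty(\Om)}\leq\de$, then the minimisers have a finite multiplier with $\mL(\Om\setminus\mR)\leq\tau$. Under \eqref{model} we also have $\Om\setminus\mR\sub\Om_\tau$.
\item Suppose that some minimiser $u$ belongs to $C^k(\overline\Om;\R^N)$, and that $\D^ku$ is elliptic at each point of $\overline\Om$ where $\H(\D^ku)=e_\infty$. Then $u$ is the unique minimiser and the unique absolute minimiser, and $\H(\D^ku)\equiv e_\infty$. It has a finite multiplier with $\mL(\Om\setminus\mR)=0$, and $\mR=\Om$ under \eqref{model}.
\item Let $k=1$, let $\p\Om$ be smooth, let $A$ be elliptic and $0<\alpha<1$. Then the hypothesis of {\rm(II)} holds for all $u_0$ in a $C^{2,\alpha}$-neighbourhood of $x\mapsto Ax$.
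\end{enumerate}
\end{theorem}

Applying (II) on balls, we see that in the model problems \emph{every $C^1$ absolute minimiser which is an immersion, and every $C^2$ absolute minimiser with definite Hessian, is real-analytic}. Part (III) gives an open set of boundary data for which the first order vectorial problem has a unique minimiser.

Ellipticity is the exact condition. By Example \ref{example}, for every characteristic $A$ with $\H'(A)\neq0$ there are polynomial data with $\D^ku_0$ arbitrarily close to $A$ such that there is no open set on which all minimisers are $C^k$. Two limitations should be kept in mind. Theorem \ref{partial} holds almost everywhere for $\mu$, not for $\mL$. Also, there are no elliptic tensors if $k=1$ and $N<n$, so only parts (I) and (II) of that theorem have content there.

We now place these results in context. The Calculus of Variations in $L^\infty$ goes back to Aronsson \cite{Ar}. For $k=N=1$, uniqueness \cite{J} and regularity \cite{Sa,ES} of absolute minimisers rest on comparison principles, which are not available here. The vectorial and higher order problems were taken up in \cite{K,SS,KP}; see \cite{CKM2} for a recent account. For maps, the formal analogue of Aronsson's equation does not characterise absolute minimisers, even among smooth maps \cite{KS}. The regularity theory of \cite{KM1} was extended in \cite{KM2,KM3,CKM1}, always for supremands which see the highest derivatives only through a determined elliptic operator. The multiplier then solves a linear elliptic equation whatever $u$ may be. In \eqref{EL}, by contrast, the coefficient $\H'(\D^ku)$ is merely bounded, and whether the equation is elliptic depends on the unknown.

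The closest earlier work is \cite{KM4}. Building on Evans and Yu \cite{EY}, it constructs the multiplier for $\|\D u\|_{L^\infty}$ in the form of a mass-minimising $1$-current, and shows that all minimisers agree on its support; see also \cite{AK,M}. The existence statement and parts (I) and (II) of Theorem \ref{partial} are higher order versions of that theory, and we claim no novelty for them when $k=1$. The new results are Theorem \ref{criterion}, Theorem \ref{partial}(III) and their consequences. To our knowledge, no theorem has been available which derives smoothness from minimality in either model problem.

Theorem \ref{criterion} is in the spirit of Allard's theorem \cite{Al}, and we prove it by a blow-up argument in the tradition of Evans \cite{E}. The blow-up limit solves a system of Stokes type, in which the fluctuation of $\mu$ is the pressure. The measure $\H'(\D^ku)\mu$ solves a dual problem with linear growth, but the dual integrand is $1$-homogeneous and lacks the strong (quasi)convexity assumed in the partial regularity theorems of \cite{AG,GK,ILR}. The main difficulty is that singular integrals give no $L^1$ control of the pressure. We overcome it by measuring the pressure in a mixed $L^2$ and $L^1$ sense, and by a Calder\'on--Zygmund inequality which holds because $\mu\geq0$. The use of positivity at this point is inspired by De Philippis and Rindler \cite{DR}.

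\section{Proofs}\label{section2}

We begin with the example showing that ellipticity is necessary. It uses Theorem \ref{partial}(I) and is not needed later.

\begin{example}\label{example}
Let $\Om=\mB_1$ and let $A$ be characteristic with $\H'(A)\neq0$. After a rotation, $p_A$ vanishes on the $\xi_1$-axis. With $\xi=(\xi_1,\xi')$, write
\[
p_A(\xi)\,=\,\sum_{i=j}^k\xi_1^{k-i}p_i(\xi'),\qquad j\geq1,\quad p_j\neq0,
\]
where $p_i$ is homogeneous of degree $i$. Choose an $\R^N$-valued homogeneous polynomial $q(x')$ of degree $j$ with $p_j(\D')\cdot q=1$, and a monomial $h$ with $h^{(k-j)}(x_1)=x_1^{2k}$. Then $\phi:=h(x_1)q(x')$ satisfies $\H'(A):\D^k\phi=x_1^{2k}$ and $|\D^k\phi|\leq C|x_1|^k$ in $\Om$. Let $P$ be a polynomial with $\D^kP=A$ and set $u_0:=P-t\phi$. For small $t>0$,
\[
\H(\D^ku_0)\,\leq\,\H(A)-\tfrac t2x_1^{2k}\quad\text{in }\Om.
\]
Surface measure on $\{x_1=0\}\cap\Om$ is a multiplier for $u_0$ at level $\H(A)$, because each term of $p_A(\D)$ contains a tangential derivative. Hence $u_0$ is a minimiser. So is $u_0+\psi$ for every sufficiently small $\psi\in W^{k,\infty}_0(\mB)$, where $\mB\Subset\Om\setminus\{x_1=0\}$ is any ball.
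\end{example}

We record some facts which will be used repeatedly. For $e$ in a bounded range there is $c>0$ such that
\begin{equation}\label{convex}
\mD(B,A)\,:=\,\H(B)-\H(A)-\H'(A):(B-A)\,\geq\,c|B-A|^2
\end{equation}
whenever $\H(A),\H(B)\leq e$. If $\mu$ is a multiplier for $u$, then mollification and dominated convergence give
\begin{equation}\label{test}
\int\H'(\D^ku):\D^k\phi\,d\mu\,=\,0
\end{equation}
for every compactly supported $\phi\in W^{k,\infty}$ such that $\mu$-a.e.\ point is a Lebesgue point of $\D^k\phi$. This includes $\phi=\eta(u-w)$ with $\eta\in C^\infty_c$ and $w\in C^k$.

For a finite signed or vector-valued measure $\nu$ on a ball $\mB$, we set
\[
\mN(\nu,\mB)\,:=\,\inf_{f\in L^2(\mB)}\Big\{\int_\mB|f|^2\,d\mL+|\nu-f\mL|(\mB)\Big\}.
\]
The infimum is attained by truncating the density of $\nu$ at modulus $1/2$. We have $\mN(\nu+\nu',\mB)\leq2\mN(\nu,\mB)+2\mN(\nu',\mB)$ and
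\begin{equation}\label{N}
\mN(\nu,\mB)\,\leq\,|\nu|(\mB)\,\leq\,\big(\mL(\mB)\,\mN(\nu,\mB)\big)^{1/2}+\mN(\nu,\mB).
\end{equation}
We also write $\|\nu\|_*:=\sup\{\int\psi\,d\nu:\psi\in C^\infty_c(\mB),\ \|\psi\|_{C^1}\leq1\}$. By the Arzel\`a--Ascoli theorem, $\|\nu_j\|_*\to0$ if the $\nu_j$ have bounded mass and tend weakly* to $0$. The following inequality is proved in the appendix.

\begin{lemma}[A one-sided Calder\'on--Zygmund inequality]\label{CZ}
Let $A$ be elliptic and $M,r>0$. Let $\nu$ be a signed measure and $f$ an $\X$-valued measure on $\mB_{2r}$, both finite, with
\[
\nu\geq-M\mL\qquad\text{and}\qquad\Div^k\big(\H'(A)\nu\big)=\Div^kf\quad\text{in }\mB_{2r}.
\]
Then, with $C=C(\H,A,M,r)$ and $\|\nu\|_*$ taken on $\mB_{2r}$,
\[
\mN(\nu,\mB_r)\,\leq\,C\big(\mN(f,\mB_{2r})+\mN(f,\mB_{2r})^2+\|\nu\|_*^2\big).
\]
\end{lemma}

Given a multiplier $\mu$ for $u$, we define the excess
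\[
\mE(x,r;A,m)\,:=\,r^{-n}\Big(\int_{\mB_r(x)}|\D^ku-A|^2\,d\mL+\mN\big(m^{-1}\mu-\mL,\mB_r(x)\big)\Big).
\]
Both \eqref{EL} and the excess are invariant under replacing $u$ by $r^{-k}u(x+r\,\cdot)$ and $\mu$ by $m^{-1}r^{-n}\mu(x+r\,\cdot)$. The next lemma is the core of the paper.

\begin{lemma}[Decay of the excess]\label{decay}
Let $\mK$ be a compact set of elliptic tensors. There is $C_0=C_0(\H,\mK)$ such that for each $\theta\in(0,1/8)$ there is $\e_0>0$ with the following property. Let $A\in\mK$, let $\mu$ be a multiplier for $u$ on $\mB_r(x)$ at level $\H(A)$, and suppose that $\mE:=\mE(x,r;A,m)\leq\e_0$. Then there are $A'$ with $\H(A')=\H(A)$ and $m'>0$ such that
\[
\mE(x,\theta r;A',m')\,\leq\,C_0\theta^2\mE,\qquad|A'-A|+|m'/m-1|\,\leq\,C_0\mE^{1/2}.
\]
\end{lemma}

\BPL \ref{decay}. We may take $x=0$ and $r=m=1$. If the claim fails for some $\theta$, there are counterexamples $(u_j,\mu_j,A_j)$ with excess $\de_j^2\to0$, $\de_j>0$, and $A_j\to A\in\mK$. The constant $C_0$ will be fixed in Step 4.

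\smallskip\noindent\emph{Step 1: The linearised system.} The tensors $Z_j:=\D^ku_j-A_j$ are defined $(\mu_j+\mL)$-a.e.\ and are uniformly bounded. Choose polynomials $P_j$ with $\D^kP_j=A_j$ such that $\D^i(u_j-P_j)$ has zero mean on $\mB_1$ for $i<k$, and set $v_j:=(u_j-P_j)/\de_j$. By the definition of $\mN$,
\[
\mu_j=(1+\de_j\pi_j)\mL+\lambda_j,\qquad\|\pi_j\|_{L^2}\leq1,\quad|\de_j\pi_j|\leq\tfrac12,\quad|\lambda_j|(\mB_1)\leq\de_j^2.
\]
In particular $|\lambda_j|\leq\mu_j+2\mL$. Along a subsequence, $v_j\to v$ weakly in $W^{k,2}(\mB_1)$ and strongly in $W^{k-1,2}(\mB_1)$, and $\pi_j\to\pi$ weakly in $L^2(\mB_1)$. Since $\de_jv_j$ is bounded in $W^{k,\infty}$ and tends to $0$ in $L^2$, it tends to $0$ in $C^{k-1}(\overline{\mB}_1)$. The decomposition of $\mu_j$ gives
\begin{equation}\label{quadratic}
\int_{\mB_1}|Z_j|^2\,d\mu_j+\int_{\mB_1}|Z_j|\,d|\mu_j-\mL|\,\leq\,C\de_j^2,\qquad|\mu_j-\mL|(\mB_1)\leq C\de_j.
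\end{equation}
Expanding $\H'$ at $A_j$, we deduce that
\begin{equation}\label{stress}
\H'(\D^ku_j)\mu_j-\H'(A_j)\mL\,=\,\de_jS_j\mL+\tau_j,\qquad|\tau_j|(\mB_1)\leq C\de_j^2,
\end{equation}
where $S_j:=\pi_j\H'(A_j)+\H''(A_j)\D^kv_j$. The weak limit of $S_j$ in $L^2$ is
\[
S\,:=\,\pi\H'(A)+\H''(A)\D^kv,
\]
and $\Div^kS=0$ by \eqref{stress}. Next, $\H(A_j+Z_j)=\H(A_j)$ holds $\mu_j$-a.e., so $|\H'(A_j):Z_j|\leq C|Z_j|^2$ holds $\mu_j$-a.e. By \eqref{quadratic}, $\int|\H'(A_j):Z_j|\,d\mL\leq C\de_j^2$, and hence $\H'(A):\D^kv=0$. We have shown that
\begin{equation}\label{stokes}
Q(\D)v+p_A(\D)\pi=0,\qquad p_A(\D)\cdot v=0\qquad\text{in }\mB_1,
\end{equation}
where $Q(\xi)a\cdot b:=\H''(A)(a\ot\xi^{\ot k}):(b\ot\xi^{\ot k})$. For $\xi\neq0$ the matrix $Q(\xi)$ is positive definite, so
\begin{equation}\label{symbol}
\det\begin{pmatrix}Q&p_A\\p_A^\top&0\end{pmatrix}\,=\,-(\det Q)\;p_A\cdot Q^{-1}p_A\,\neq\,0.
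\end{equation}
This determinant is a homogeneous polynomial of degree $2kN$. By Cramer's rule, the corresponding scalar elliptic operator annihilates $\pi$ and each component of $v$. Thus $v$ and $\pi$ are smooth in $\mB_1$. As $\|\D^kv\|_{L^2},\|\pi\|_{L^2}\leq1$, interior estimates give
\begin{equation}\label{interior}
\|\D^kv\|_{C^1(\mB_{1/2})}+\|\pi\|_{C^1(\mB_{1/2})}\,\leq\,C_1=C_1(\H,\mK).
\end{equation}

\smallskip\noindent\emph{Step 2: Strong convergence of the derivatives.} We set $W_j:=\de_j\D^kv$ and claim that
\begin{equation}\label{strong}
\int_{\mB_{1/4}}|Z_j-W_j|^2\,d(\mu_j+\mL)\,=\,o(\de_j^2).
\end{equation}
Fix $\eta\in C^\infty_c(\mB_{1/2})$ with $\eta\geq0$ and $\eta=1$ on $\mB_{1/4}$. The terms $R_j:=\D^k(\eta v_j)-\eta\D^kv_j$ converge in $L^2$ to $R:=\D^k(\eta v)-\eta\D^kv$, and $\de_jR_j\to0$ uniformly. We use $\phi=\de_j\eta v_j$ in \eqref{test} and subtract the identity $\int\H'(A_j):\D^k\phi\,d\mL=0$. By \eqref{stress}, this yields
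\[
I_j\,:=\int\eta\,\H'(A_j+Z_j):Z_j\,d\mu_j-\int\eta\,\H'(A_j):Z_j\,d\mL\,=\,-\de_j^2\int R_j:S_j\,d\mL+o(\de_j^2).
\]
Since $\Div^kS=0$ and $\H'(A):\D^kv=0$, we obtain
\begin{equation}\label{upper}
\lim_{j\to\infty}\frac{I_j}{\de_j^2}\,=\,-\int R:S\,d\mL\,=\int\eta\,\H''(A)\D^kv:\D^kv\,d\mL.
\end{equation}
On the other hand, the first two lines of \eqref{EL} give
\[
I_j\,\geq\int\eta\,\mD(A_j,A_j+Z_j)\,d\mu_j+\int\eta\,\mD(A_j+Z_j,A_j)\,d\mL.
\]
Let $\mD$ stand for either $\mD(A_j,A_j+Z)$ or $\mD(A_j+Z,A_j)$, where $\H(A_j+Z)\leq\H(A_j)$. For all sufficiently small $W\in\X$, uniformly in $j$ and $Z$,
\begin{equation}\label{pointwise}
\mD\,\geq\,\tfrac12\H''(A_j)W:W+\H''(A_j)W:(Z-W)+\tfrac c2|Z-W|^2-C|W|^3.
\end{equation}
Indeed, for $|Z|$ below a small fixed threshold this follows from $\mD=\frac12\H''(A_j)Z:Z+O(|Z|^3)$ and $|Z|^3\leq4|Z||Z-W|^2+8|W|^3$. Above the threshold it follows from $\mD\geq c|Z|^2$, since the right-hand side is $\frac c2|Z|^2+O(|W|)$.

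We apply \eqref{pointwise} with $W=W_j$ and integrate against $\eta(\mu_j+\mL)$. In the first two terms, \eqref{quadratic} allows us to replace $\mu_j$ by $\mL$ with an error $O(\de_j^3)$. The second term is then $o(\de_j^2)$ by weak convergence. Therefore
\[
I_j\,\geq\,\de_j^2\int\eta\,\H''(A)\D^kv:\D^kv\,d\mL+\frac c2\int\eta\,|Z_j-W_j|^2\,d(\mu_j+\mL)-o(\de_j^2).
\]
Comparing with \eqref{upper}, we obtain \eqref{strong}.

\smallskip\noindent\emph{Step 3: Strong convergence of the multipliers.} On $\mB_{1/4}$ we set
\[
\nu_j\,:=\,\mu_j-(1+\de_j\pi)\mL,\qquad G_j\,:=\,\H'(\D^ku_j)-\H'(A_j)-\H''(A)W_j.
\]
For large $j$ we have $\nu_j\geq-2\mL$. The measures $\nu_j/\de_j$ have bounded mass and tend weakly* to $0$, so $\|\nu_j\|_*=o(\de_j)$. Subtracting $\Div^k(\H'(A_j)+\de_jS)=0$ from the equation for $\mu_j$, we find that $\Div^k(\H'(A)\nu_j)=\Div^kf_j$, where
\[
f_j\,:=\,\big(\H'(A)-\H'(A_j)-\H''(A)W_j\big)(\mu_j-\mL)\,-\,G_j\mu_j.
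\]
The first coefficient tends uniformly to $0$, so the first term has $\mN=o(\de_j^2)$. Further, $|G_j|\leq C|Z_j-W_j|+o(\de_j)$. By \eqref{strong} and $|\lambda_j|\leq\mu_j+2\mL$,
\[
\mN(G_j\mu_j,\mB_{1/4})\,\leq\,C\int_{\mB_{1/4}}|G_j|^2\,d\mL+\de_j\Big(\int_{\mB_{1/4}}|G_j|^2\,d|\lambda_j|\Big)^{1/2}\,=\,o(\de_j^2).
\]
Lemma \ref{CZ} now gives
\begin{equation}\label{strong2}
\mN(\nu_j,\mB_{1/8})\,=\,o(\de_j^2).
\end{equation}

\smallskip\noindent\emph{Step 4: Conclusion.} Since $\H'(A):\D^kv(0)=0$, we have $\H(A_j+W_j(0))=\H(A_j)+o(\de_j)$. As $\H'(A)\neq0$, there are $A_j'=A_j+W_j(0)+o(\de_j)$ with $\H(A_j')=\H(A_j)$. Let $m_j':=1+\de_j\pi(0)$. By \eqref{interior}, \eqref{strong} and \eqref{strong2},
\[
\mE(0,\theta;A_j',m_j')\leq C_2\theta^2\de_j^2+o(\de_j^2),\qquad|A_j'-A_j|+|m_j'-1|\leq C_2\de_j+o(\de_j),
\]
where $C_2$ depends only on $C_1$ and $n$. With $C_0:=2C_2$, this is a contradiction for large $j$. \qed

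\BPT \ref{criterion}. We may take $x=0$ and $r=m=1$. Let $e$ be the level, and let $\mK$ be a closed ball around $A$ consisting of elliptic tensors. By \eqref{small}, $\H(\D^ku)=e$ outside a set of measure at most $\e\mL(\mB_1)$, and $|\D^ku-A|^2\leq2\e$ on at least half of $\mB_1$. Hence there is $A_0$ with $\H(A_0)=e$ and $|A_0-A|^2\leq2\e$. By \eqref{N}, $\mE(y,1/2;A_0,1)\leq C\e$ for all $y\in\mB_{1/2}$.

Fix $\theta\in(0,1/8)$ with $C_0\theta\leq1$. If $\e$ is small, we can iterate Lemma \ref{decay} at $y$ and obtain $A_i$ and $m_i$ with
\[
\mE(y,\theta^i/2;A_i,m_i)\,\leq\,C\e\theta^i.
\]
Indeed, the increments of $A_i$ and of $\log m_i$ have sum at most $C\e^{1/2}$, so $A_i$ stays in $\mK$ and $m_i$ stays in $[1/2,2]$. Using \eqref{N}, for all $y\in\mB_{1/2}$ and $t\leq1/2$ we find $A_{y,t}\in\mK$ and $m_{y,t}\in[1/2,2]$ with
\[
\int_{\mB_t(y)}|\D^ku-A_{y,t}|^2\,d\mL\leq Ct^{n+1},\qquad|\mu-m_{y,t}\mL|(\mB_t(y))\leq Ct^{n+1/2}.
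\]
It follows that $\mu=\rho\mL$ on $\mB_{1/2}$. By Campanato's theorem, $\D^ku$ and $\rho$ are locally of class $C^{0,1/2}$ there, with values in $\mK$ and $[1/2,2]$. In particular $\H(\D^ku)\equiv e$.

It remains to improve the regularity. On a smaller ball, let $\Theta\in C^{2k,1/2}$ be an $\X$-valued solution of $\Delta^k\Theta=\rho\H'(\D^ku)$. Then $h:=\Div^k\Theta$ satisfies $\Delta^kh=0$, so it is real-analytic. Thus $(\Theta,u,\rho)$ is a classical solution of the square system
\[
\Delta^k\Theta-\rho\H'(\D^ku)=0,\qquad\Div^k\Theta=h,\qquad\H(\D^ku)=e.
\]
We give the unknowns the weights $(t_j)=(2k,k,0)$ and the equations the weights $(s_i)=(0,-k,0)$. Let $(\hat\Theta,a,b)$ lie in the kernel of the principal symbol of the linearisation at some $\xi\neq0$. With $Q$ and $p$ evaluated at $\D^ku$, eliminating $\hat\Theta$ gives $\rho Q(\xi)a+b\,p(\xi)=0$ and $p(\xi)\cdot a=0$. By \eqref{symbol}, $a=0$ and $b=0$, and then $\hat\Theta=0$. So the system is elliptic in the sense of Douglis and Nirenberg. A solution of such a system with components in $C^{t_j,\alpha}$ is $C^\infty$ if the system is $C^\infty$ \cite{DN}, and real-analytic if the system is real-analytic \cite{Mo}. This last argument applies near any point of $\mR$, and the proof is complete. \qed

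\medskip

We turn to Theorem \ref{partial}. For $v\in W^{k,\infty}_{\mathrm{loc}}$ we write $v_r(x):=\fint_{\mB_r(x)}v$, which is of class $C^k$.

\begin{lemma}\label{lebesgue}
Let $\mu$ be a Radon measure on $U$ and let $F$ be a Borel map with $\H(F)=e>\min\H$ $\mu$-a.e.\ and $\Div^k(\H'(F)\mu)=0$. Suppose that $\H(\D^kv)\leq e$ holds $\mL$-a.e., and that $\D^kv_r\to F$ in $L^2_{\mathrm{loc}}(\mu)$ as $r\to0$. Then $\mu$ is a multiplier for $v$, we have $\D^kv=F$ $\mu$-a.e., and $v$ satisfies \eqref{sobolev}.
\end{lemma}

\BPL \ref{lebesgue}. Let $\omega_r(x)^2:=\fint_{\mB_r(x)}|\D^kv(y)-F(x)|^2\,dy$. Averaging \eqref{convex} gives
\[
c\,\omega_r^2\,\leq\,\H'(F):(F-\D^kv_r)\qquad\mu\text{-a.e.}
\]
Fix $\eta\in C^\infty_c(U)$ with $\eta\geq0$. We test the equation with $\eta^2(v_t-v_r)$ and let $t\to0$. As $|\D^i(v-v_r)|\leq Cr^2$ for $i\leq k-2$, we obtain
\[
c\int\eta^2\omega_r^2\,d\mu\,\leq\,C\int\eta\,|\D^{k-1}(v-v_r)|\,d\mu+Cr^2.
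\]
Since linear functions have zero mean on $\mB_r$,
\[
|\D^{k-1}(v_r-v)(x)|\,=\,\Big|\int_0^1\fint_{\mB_r}\big(\D^kv(x+th)-F(x)\big)h\,dh\,dt\Big|\,\leq\,r\int_0^1\omega_{tr}(x)\,dt.
\]
Hence the finite quantity $J(r):=\sup_{t\leq r}\int\eta^2\omega_t^2\,d\mu$ satisfies $J(r)\leq CrJ(r)^{1/2}+Cr^2$, so that $J(r)\leq Cr^2$. Summing over dyadic radii shows that $\omega_r\to0$ $\mu$-a.e. Thus $\mu$-a.e.\ point is a Lebesgue point of $\D^kv$ with value $F$, and the lemma follows. \qed

\BPT \ref{partial}. Let $d_\Om:=\dist(\cdot,\R^n\setminus\Om)$ and $\Sigma_s:=\{s/2\leq d_\Om\leq s\}$. Choose smooth functions $0\leq\chi_s\leq1$, equal to $1$ where $d_\Om\leq s/2$ and to $0$ where $d_\Om\geq s$, with $|\D^i\chi_s|\leq Cs^{-i}$. Every $\phi\in W^{k,\infty}_0(\Om)$ satisfies $|\D^i\phi|\leq C\|\D^k\phi\|_{L^\infty}d_\Om^{k-i}$ for $i<k$. Therefore
\begin{equation}\label{cutoff}
|\D^k(\chi_s\phi)-\chi_s\D^k\phi|\,\leq\,C\|\D^k\phi\|_{L^\infty}\mathbf 1_{\Sigma_s}.
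\end{equation}
Note that $\mu(\Sigma_s)\to0$ as $s\to0$ for every finite measure $\mu$.

\smallskip\noindent\emph{Existence.} Let $u$ be a minimiser and $G:=\D^ku\in L^\infty(\Om;\X)$. No element of the convex cone
\[
\big\{t\big(\H(G)-e_\infty\big)+\H'(G):\D^k\phi\ :\ t\geq0,\ \phi\in W^{k,\infty}_0(\Om)\big\}\,\sub\,L^\infty(\Om)
\]
has negative essential supremum. For if one were at most $-\gamma<0$, we would have $\H(G+\tau\D^k\phi)\leq e_\infty-\tau\gamma+C\tau^2$ for small $\tau>0$, contradicting minimality. By the Hahn--Banach theorem there is a positive linear functional $\Lambda$ on $L^\infty(\Om)$ with
\begin{equation}\label{state}
\Lambda(1)=1,\qquad\Lambda\big(e_\infty-\H(G)\big)=0,\qquad\Lambda\big(\H'(G):\D^k\phi\big)=0
\end{equation}
for all $\phi\in W^{k,\infty}_0(\Om)$. Let $\mu$ be the probability measure on $\overline\Om$ which represents $\Lambda$ on $C(\overline\Om)$. If $f$ vanishes outside a closed set $\Sigma$, then $|\Lambda(f)|\leq\|f\|_{L^\infty}\mu(\Sigma)$.

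Since $e_\p<e_\infty$, there are an admissible $w$ and $\gamma,s_0>0$ with $\H(\D^kw)\leq e_\infty-\gamma$ on $\Om_{s_0}$. By convexity, $\H'(G):(G-\D^kw)\geq\gamma-(e_\infty-\H(G))$ there. Taking $\phi=\chi_s(u-w)$ in \eqref{state} and using \eqref{cutoff}, we find that
\begin{equation}\label{frame}
\gamma\,\mu(\{d_\Om\leq s/2\})\,\leq\,C\|\D^k(u-w)\|_{L^\infty}\,\mu(\Sigma_s),\qquad s\leq s_0.
\end{equation}
Hence $\mu(\p\Om)=0$.

Now let $\zeta\in C^\infty_c(\Om)$ with $\zeta\geq0$, and take $\phi=\zeta(u-u_r)$ in \eqref{state}. We have $\H(\D^ku_r)\leq e_\infty$ on $\supp\zeta$ and $|\D^i(u-u_r)|\leq Cr$ for $i<k$. So \eqref{convex} gives
\[
\Lambda\big(\zeta|G-\D^ku_r|^2\big)\,\leq\,Cr.
\]
Consequently $\D^ku_r$ is Cauchy in $L^2_{\mathrm{loc}}(\mu)$, with a limit $F$ satisfying $\H(F)\leq e_\infty$. By uniform continuity and $\mu(\p\Om)=0$, it also follows that
\begin{equation}\label{represent}
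\Lambda\big(\Psi(\cdot,G)\big)\,=\int_\Om\Psi(\cdot,F)\,d\mu\qquad\text{for all }\Psi\in C(\overline\Om\times\X).
\end{equation}
Thus \eqref{state} shows that $\H(F)=e_\infty$ $\mu$-a.e.\ and $\Div^k(\H'(F)\mu)=0$. By Lemma \ref{lebesgue}, $\mu$ is a multiplier for $u$ and $F=\D^ku$.

\smallskip\noindent\emph{Proof of {\rm(I)} and {\rm(II)}.} Let $\mu$ be a finite non-zero multiplier for $u$ at level $e\geq e_\infty$, let $F:=\D^ku$, and let $v$ be a minimiser. We use $\phi=(1-\chi_s)(u-v_r)$ in \eqref{test}. By \eqref{convex} and \eqref{cutoff},
\[
\limsup_{r\to0}\int(1-\chi_s)\Big(e-e_\infty+c\fint_{\mB_r(x)}|\D^kv(y)-F(x)|^2\,dy\Big)\,d\mu(x)\,\leq\,C\mu(\Sigma_s).
\]
Letting $s\to0$, we conclude that $e=e_\infty$ and that $\D^kv_r\to F$ in $L^2_{\mathrm{loc}}(\mu)$. So $u$ is a minimiser, and Lemma \ref{lebesgue} applies to every minimiser $v$, including $v=u$.

Suppose that $k=1$, and let $A_0$ be the minimum point of $\H$. Let $\beta\geq0$ be a smooth function on $\R^N$ which vanishes near $0$. The map $\phi=\beta(u-v)\,(u-A_0x)$ has compact support in $\Om$, and at $\mu$-a.e.\ point $\D\phi$ has the Lebesgue value $\beta(u-v)(F-A_0)$. As $\H'(F):(F-A_0)\geq e_\infty-\min\H>0$, \eqref{test} gives $\beta(u-v)=0$ $\mu$-a.e. Since $\beta$ is arbitrary, $u=v$ on $\supp\mu$.

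\smallskip\noindent\emph{Proof of {\rm(III)}.} Write $\mu=\rho\mL+\mu^s$ with $\mu^s$ singular. We use the theorem of De Philippis and Rindler \cite[Theorem 1.1]{DR}: if a vector measure $\sigma$ is annihilated by a linear constant coefficient differential operator, then at $|\sigma|^s$-a.e.\ point the polar $d\sigma/d|\sigma|$ lies in the kernel of the principal symbol at some $\xi\neq0$. For $\sigma=\H'(F)\mu$ and the operator $\Div^k$, this says that $F$ is characteristic $\mu^s$-a.e.

At $\rho\mL$-a.e.\ point $x$ we have $\rho(x)>0$, the point is a Lebesgue point of $\D^ku$, and $|\mu-\rho(x)\mL|(\mB_r(x))=o(r^n)$. If $F(x)$ is elliptic, then \eqref{small} holds for small $r$ with $A=F(x)$ and $m=\rho(x)$. So $x\in\mR$ by Theorem \ref{criterion}. Finally, by (I), every minimiser $v$ satisfies $\D^kv=\D^ku$ $\mL$-a.e.\ on $\mR(u,\mu)$, which proves the last statement. \qed

\medskip

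The next lemma plays the part of \cite[Lemma 7]{KM1}. We denote the unit normal of $\p\Om$ by $\mathbf n$.

\begin{lemma}[Lowering the energy near the boundary]\label{boundary}
Let $\p\Om$ be of class $C^k$, let $B\in C(\overline\Om;\X)$ and let
\[
b\,>\,\max_{x\in\p\Om}\ \min_{a\in\R^N}\H\big(B(x)+a\ot\mathbf n(x)^{\ot k}\big).
\]
Then there are $\psi\in W^{k,\infty}_0(\Om)$ and $s>0$ such that $\H(B+\D^k\psi)\leq b$ on $\Om_s$.
\end{lemma}

\BPL \ref{boundary}. Let $\varrho\in C^k(\R^n)$ be a defining function for $\Om$. By convexity and a partition of unity, there is a smooth $a:\R^n\to\R^N$ with $\H(B+k!\,a\ot(\D\varrho)^{\ot k})<b$ on $\p\Om$. Take $\psi:=a\varrho^k$ in $\Om$ and $\psi:=0$ elsewhere. Then $\D^k\psi$ extends continuously from $\Om$ to $\overline\Om$, with boundary values $k!\,a\ot(\D\varrho)^{\ot k}$. \qed

\medskip

If $B(x)$ is elliptic, then the minimum over $a$ is strictly less than $\H(B(x))$, because the gradient in $a$ at $a=0$ is $p_{B(x)}(\mathbf n(x))\neq0$.

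\BPC \ref{large}. (I) The tangential gradient of $u_0$ has squared norm at most $(n-1)L^2$, so $e_\p<e_\infty$ by Lemma \ref{boundary}. Let $u$, $\Lambda$ and $\mu$ be as in the existence proof above. By Kirszbraun's theorem there is an admissible $w$ which is $L$-Lipschitz on $\overline\Om$. Let $|A|_1$ denote the sum of the singular values of $A$, so that $|A|_1\leq(\operatorname{rank}A)^{1/2}|A|$. By \eqref{state} and \eqref{represent},
\[
e_\infty\,=\,\Lambda(\D u:\D w)\,\leq\,L\int_\Om|\D u|_1\,d\mu.
\]
If $\mR$ were empty, $\D u$ would have rank at most $n-1$ $\mu$-a.e., by Theorem \ref{partial}(III). This would give $e_\infty\leq L((n-1)e_\infty)^{1/2}$, contrary to the assumption. The remaining assertions follow from Theorems \ref{criterion} and \ref{partial}.

(II) For $B\geq0$ and a unit vector $\xi$, the matrix $B^\xi:=B-(B\xi\cdot\xi)\,\xi\ot\xi$ satisfies $|B^\xi|^2\leq|B|^2-\lambda_{\min}(B)^2$. Taking $B=\D^2u_0$ and $\xi=\mathbf n$, Lemma \ref{boundary} gives $e_\p<e_\infty$. If $\mR$ were empty, then at $\mu$-a.e.\ point there would be a unit vector $\xi$ with $\D^2u\,\xi\cdot\xi=0$. At such a point $\D^2u:\D^2u_0=\D^2u:(\D^2u_0)^\xi<e_\infty$. But \eqref{state} and \eqref{represent} give $\int\D^2u:\D^2u_0\,d\mu=e_\infty$. \qed

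\medskip

For Theorem \ref{uniqueness} we need a form of Theorem \ref{criterion} in which the multipliers converge only weakly.

\begin{lemma}\label{persistence}
Let $A$ be elliptic and let $U$ be open and connected. Let $\mu_j$ be multipliers for $u_j$ on $U$ at bounded levels. Suppose that $\mu_j\to\mu\neq0$ locally weakly*, and that
\[
\int_K|\D^ku_j-A|^2\,d(\mu_j+\mL)\to0\qquad\text{for every compact }K\sub U.
\]
Then $\mu=\rho\mL$ with $\rho$ real-analytic and positive a.e. Each compact subset of $\{\rho>0\}$ lies in $\mR(u_j,\mu_j)$ for large $j$. Under \eqref{model}, $\rho>0$ everywhere.
\end{lemma}

\BPL \ref{persistence}. The measures $f_j:=(\H'(A)-\H'(\D^ku_j))\mu_j$ tend to $0$ locally in total variation, and $\Div^k(\H'(A)\mu_j)=\Div^kf_j$. Hence $p_A(\D)\mu=0$, and $\mu$ is annihilated by the elliptic operator $|p_A|^2(\D)$. It therefore has a real-analytic density $\rho\geq0$, which does not vanish identically and so is positive a.e. If $k=1$, then $\rho$ is constant. If $k=2$ and $N=1$, then $\rho$ is harmonic in suitable linear coordinates, hence positive.

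Let $m:=\rho(x)>0$, and choose $\mB_{2r}(x)\Subset U$ on which $|\rho/m-1|\leq\e/2$, with $\e$ as in Theorem \ref{criterion}. We apply Lemma \ref{CZ} to $\mu_j-\mu$ and $f_j$. Together with \eqref{N}, it gives $|\mu_j-\mu|(\mB_r(x))\to0$. Thus \eqref{small} holds for large $j$, and $\mB_{r/2}(x)\sub\mR(u_j,\mu_j)$. A finite covering completes the proof. \qed

\BPT \ref{uniqueness}. (I) Consider data $u_{0,j}$ with $\de_j:=\|\D^ku_{0,j}-A\|_{L^\infty(\Om)}\to0$. It suffices to prove the conclusions for all large $j$ along a subsequence. Let $u_j$ be minimisers, with minimal values $e_j$. As $\int_\Om\D^ku_j=\int_\Om\D^ku_{0,j}$, Jensen's inequality and minimality give $e_j\to\H(A)$. Integrating \eqref{convex}, we find that
\[
c\int_\Om|\D^ku_j-A|^2\,d\mL\,\leq\,\mL(\Om)\big(e_j-\H(A)\big)+C\de_j\,\to\,0.
\]
By Lemma \ref{boundary} with $B\equiv A$, there are $\psi$, $s$ and $\gamma>0$, independent of $j$, such that $w_j:=u_{0,j}+\psi$ satisfies $\H(\D^kw_j)\leq e_j-\gamma$ on $\Om_s$ for large $j$. So the existence proof above provides functionals $\Lambda_j$ and probability multipliers $\mu_j$. By \eqref{frame}, $\mu_j(\{d_\Om\geq s/2\})$ is bounded away from zero. Hence a subsequence of $(\mu_j)$ has a non-zero weak* limit in $\Om$. Taking $\phi=u_j-u_{0,j}$ in \eqref{state}, and using \eqref{convex} and \eqref{represent}, we obtain
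\[
c\int_\Om|\D^ku_j-A|^2\,d\mu_j\,\leq\,\H(A)-e_j+C\de_j\,\to\,0.
\]
The assertions now follow from Lemma \ref{persistence}.

\smallskip

(II) Lemma \ref{boundary} with $B=\D^ku$ shows that $e_\p<e_\infty$, so $u$ has a probability multiplier $\mu$. Let $x_0\in\Om\cap\supp\mu$. By continuity, $A:=\D^ku(x_0)$ satisfies $\H(A)=e_\infty$ and is therefore elliptic. For an integer $l>k$, let
\[
\varphi(y)\,:=\,(-1)^kp_A(y)\,(1-|y|^2)_+^l.
\]
For $|y|\leq1$ we have $\D^k\varphi=(1-|y|^2)^{l-k}\big(2^kl^k\,p_A(y)\ot y^{\ot k}+O(l^{k-1})\big)$, and $\H'(A):(p_A(y)\ot y^{\ot k})=|p_A(y)|^2$. We may thus fix $l$ so large that
\[
\H'(B):\D^k\varphi(y)\,\geq\,(1-|y|^2)^{l-k}\qquad\text{for }\tfrac12\leq|y|\leq1
\]
and for all $B$ near $A$. Using $\varphi((\cdot-x)/r)$ in \eqref{test}, we find $r_0>0$ such that
\begin{equation}\label{doubling}
\mu(\mB_{3r/4}(x))\,\leq\,C\mu(\mB_{r/2}(x))\qquad\text{for }r\leq r_0\text{ and }|x-x_0|<r_0/2.
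\end{equation}
For these $x$ we have $\mu(\mB_{3r_0/4}(x))>0$, so iterating \eqref{doubling} gives $x\in\supp\mu$. Hence $\supp\mu$ is open and closed in $\Om$, and it contains $\Om$. In particular $\H(\D^ku)\equiv e_\infty$.

Now fix any $x_0\in\Om$ and let $r_j\to0$. On $\mB_{3/4}$, consider the maps $r_j^{-k}u(x_0+r_j\cdot)$ with the multipliers $\mu(x_0+r_j\cdot)/\mu(\mB_{3r_j/4}(x_0))$. By \eqref{doubling}, a subsequence of these measures has a non-zero weak* limit, and Lemma \ref{persistence} applies. It shows that $x_0$ is not a density point of $\Om\setminus\mR$, and that $x_0\in\mR$ under \eqref{model}. So $\mL(\Om\setminus\mR)=0$, and $\mR=\Om$ under \eqref{model}.

By Theorem \ref{partial}(III), every minimiser $v$ satisfies $\D^kv=\D^ku$ a.e.\ in $\Om$, so $v=u$. If $\phi\in W^{k,\infty}_0(\mO)$ and $\E_\infty(u+\phi,\mO)\leq\E_\infty(u,\mO)$, then $u+\phi$ is a minimiser, so $\phi=0$. Thus $u$ is an absolute minimiser. It is the only one, since absolute minimisers are minimisers.

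\smallskip

(III) Let $\mathcal V$ be the space of triples $(v,\pi,\lambda)\in C^{2,\alpha}(\overline\Om;\R^N)\times C^{1,\alpha}(\overline\Om)\times\R$ with $v|_{\p\Om}=0$ and $\int_\Om\pi=0$. The map
\[
(v,\pi,\lambda)\,\mapsto\,\Big(\Div\big((1+\pi)\H'(\D u_0+\D v)\big),\ \H(\D u_0+\D v)-\H(A)-\lambda\Big)
\]
from $\mathcal V$ to $C^{0,\alpha}\times C^{1,\alpha}$ is smooth, jointly with $u_0\in C^{2,\alpha}$. For $u_0(x)=Ax$ it vanishes at the origin, and its derivative there is
\[
L_{\mathbb C}(v,\pi,\lambda)\,=\,\Big(\Div\big(\mathbb C\D v+\pi\H'(A)\big),\ \H'(A):\D v-\lambda\Big)
\]
with $\mathbb C=\H''(A)$.

For every positive definite $\mathbb C$, the operator $L_{\mathbb C}$ is injective. Indeed, if $L_{\mathbb C}(v,\pi,\lambda)=0$, integrating the second equation gives $\lambda=0$. Testing the first equation with $v$ then gives $v=0$, and finally $\pi=0$ because $\H'(A)$ has rank $n$. The same integration by parts on a half-line verifies the complementing condition for the boundary condition $v=0$, and ellipticity is \eqref{symbol}. So the Schauder estimates of \cite{ADN} hold, and by the method of continuity it suffices to invert $L_{\mathbb C}$ for one $\mathbb C$. In suitable linear coordinates on $\R^N$ we have $\H'(A):\D v=\sum_{i\leq n}\D_iv^i$. If $\mathbb C$ is the identity in these coordinates, then $L_{\mathbb C}$ consists of the Stokes system and $N-n$ Poisson equations, and it is invertible \cite[Ch.\ IV]{Ga}.

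For $u_0$ close to $Ax$, the implicit function theorem now gives a small zero $(v,\pi,\lambda)$. Then $(1+\pi)\mL$ is a multiplier for $u:=u_0+v$, which is therefore a minimiser by Theorem \ref{partial}(I). Moreover, $\D u$ is uniformly close to $A$, hence elliptic. \qed

\section*{Appendix: a Calder\'on--Zygmund inequality for measures bounded from below}

Here we prove Lemma \ref{CZ}. By scaling we may assume that $r=1$. We set
\[
\beta\,:=\,\mN(f,\mB_2)+\mN(f,\mB_2)^2+\|\nu\|_*^2
\]
and write $f=f_1\mL+f_2$ with $\|f_1\|^2_{L^2}+|f_2|(\mB_2)\leq\beta$, extending both terms by zero.

Let $\mT$ be the Fourier multiplier operator, from $\X$-valued to scalar functions, with symbol
\[
Y\,\mapsto\,|p_A(\xi)|^{-2}\;Y:\big(p_A(\xi)\ot\xi^{\ot k}\big).
\]
The symbol is even, homogeneous of degree $0$, and smooth away from the origin by ellipticity. So $\mT$ is the sum of a constant matrix and a classical singular integral operator \cite{St}. It is bounded on $L^2$, and $\|\mT^*\psi\|_{L^\infty}\leq C\|\psi\|_{C^1}$ for $\psi\in C^\infty_c(\mB_2)$.

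Testing the equation with $p_A(\D)\psi$, we see that $h:=\nu-\mT f$ solves the elliptic equation $|p_A|^2(\D)h=0$ in $\mB_2$. Therefore $h$ is smooth, and interior estimates and \eqref{N} give
\[
\sup_{\mB_{7/4}}|h|\,\leq\,C\|h\|_*\,\leq\,C\big(\|\nu\|_*+|f|(\mB_2)\big)\,\leq\,C\beta^{1/2}.
\]

Let a superscript $\ell$ denote mollification at scale $\ell<1/4$. The Calder\'on--Zygmund decomposition at height $1$, together with the standard estimate for its bad part \cite[Ch.\ II]{St}, gives $f_2^\ell=g+b$ and a set $\Gamma$, the union of the dilated cubes, with
\[
\|g\|_{L^2}^2+\|b\|_{L^1}+\mL(\Gamma)+\int_{\R^n\setminus\Gamma}|\mT b|\,\leq\,C\beta.
\]
On $\mB_{3/2}$ we then have
\[
\nu^\ell=w+\mT b,\qquad w:=h^\ell+\mT(f_1^\ell+g),\qquad\|w\|^2_{L^2(\mB_{3/2})}\leq C\beta.
\]
The lower bound on $\nu$ now enters. It gives $\mT b\geq-M-|w|$ on $\mB_{3/2}$, and we use this on $\Gamma$ to estimate the negative part:
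\[
\int_{\mB_{3/2}}(\mT b)^-\,\leq\,C\beta+M\mL(\Gamma)+\mL(\Gamma)^{1/2}\|w\|_{L^2(\mB_{3/2})}\,\leq\,C\beta.
\]
The positive part is controlled by duality. If $\zeta\in C^\infty_c(\mB_{3/2})$ is a cut-off function equal to $1$ on $\mB_1$, then
\[
\int_{\mB_1}|\mT b|\,\leq\int\zeta\,\mT b+2\int\zeta\,(\mT b)^-\,\leq\,\|b\|_{L^1}\|\mT^*\zeta\|_{L^\infty}+C\beta\,\leq\,C\beta.
\]
Finally, let $\ell\to0$ along a subsequence on which $w$ converges weakly in $L^2(\mB_1)$ and $\mT b$ converges weakly* as a measure on $\mB_1$. The limits decompose $\nu$ on $\mB_1$ and show that $\mN(\nu,\mB_1)\leq C\beta$. \qed

\end{document}
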